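\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\dO}{\partial\Omega}
\newcommand{\dn}{\partial_\nu}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Global and exact multiplicity for coastal harvesting]{Global and exact multiplicity for a logistic elliptic equation with coastal fishery harvesting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35J25, 35J65, 35B09, 35B32, 34B18, 92D40}
\keywords{logistic elliptic equation, sublinear boundary condition, exact multiplicity, sub and supersolutions, logarithmic convexity, symmetry breaking}
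\maketitle

\begin{abstract}
We consider $-\Delta u=u-u^p$ in a smooth bounded domain $\Omega\subset\R^N$ with $\dn u=-\lambda u^q$ on $\dO$, where $0<q<1<p$. When the first Dirichlet eigenvalue $\lambda_\Omega$ exceeds $1$ and $p$ is subcritical, two positive solutions were known to exist for small $\lambda$. We prove, for every $p>1$, that there is $\lambda^*>0$ with at least two positive solutions for all $\lambda\in(0,\lambda^*)$, at least one for $\lambda=\lambda^*$, and none for $\lambda>\lambda^*$. This count is exact if $N=1$, if $q$ is near $1$, or if the domain is small. It is not exact in general: for all $N\geq2$, $p$ and $q$, there are domains with any prescribed $\lambda_\Omega$ and arbitrarily many positive solutions. We also answer three questions of Umezu, on positivity up to the boundary, on uniqueness when $\lambda_\Omega<1$, and on the bifurcation point when $\lambda_\Omega=pq=1$.
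\end{abstract}

\section{Introduction and main results}

Let $\Omega$ be a bounded domain of $\R^N$, $N\geq1$, whose boundary is of class $C^\infty$. Our aim is to count the positive solutions of the coastal harvesting model (\cite{GUU})
\begin{align}\label{p}
\begin{cases}
-\Delta u=u-u^p & \text{in }\Omega,\\
u\geq0 & \text{in }\Omega,\\
\dn u=-\lambda u^q & \text{on }\dO.
\end{cases}
\end{align}
The standing assumptions are:
\begin{itemize}
\item $0<q<1<p$, with no upper bound on $p$;
\item $\lambda\geq0$, and $\dn$ is the outward normal derivative.
\end{itemize}
By a \emph{nonnegative solution} we mean a function $0\leq u\in H^1(\Omega)\cap L^p(\Omega)$ with
\begin{align}\label{def}
\int_\Omega(\nabla u\nabla\varphi-u\varphi+u^p\varphi)+\lambda\int_{\dO}u^q\varphi=0,\qquad\varphi\in H^1(\Omega)\cap L^\infty(\Omega).
\end{align}
We call it \emph{positive} if $u\not\equiv0$, and we write $\mathcal S$ for the set of pairs $(\lambda,u)$ with $u$ a positive solution. For $p=2$, one thinks of $u$ as a fish density in a lake and of $\lambda$ as the fishing effort along the shore.

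Problem \eqref{p} is of concave-convex type, like the problem of Ambrosetti, Brezis and Cerami \cite{ABC}. For other logistic equations with density dependent boundary behavior, see \cite{CC}. Let $\lambda_\Omega$ be the first Dirichlet eigenvalue of $-\Delta$, and let $\phi>0$ be its eigenfunction with $\max\phi=1$. The closest earlier work is that of Umezu \cite{U1,U2,U3}, who proved the following for subcritical $p$.
\begin{itemize}
\item If $\lambda_\Omega>1$, there are two positive solutions for small $\lambda$ and none for large $\lambda$, and a continuum of solutions joins $(0,0)$ to $(0,1)$ \cite[Theorems 1.4, 1.5]{U1}. The same holds if $\lambda_\Omega=1$ and $pq<1$ \cite[Theorem 1.1]{U3}.
\item If $\lambda_\Omega<1$, positive solutions exist for all $\lambda$ and are positive in $\Ob$. They are unique for small and for large $\lambda$ (\cite[Theorem 1.2]{U1}, \cite[Theorem 1.1]{U2}).
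\item If $\lambda_\Omega=1$ and $pq>1$, positive solutions exist for all $\lambda$. If $\lambda_\Omega=pq=1$, they exist only for bounded $\lambda$, and they bifurcate from zero at some $\lambda>0$ (\cite{U2}, \cite[Theorem 1.1]{U3}).
\end{itemize}
These papers ask whether a positive solution can vanish somewhere on $\dO$ \cite[Section 1]{U1}, whether uniqueness holds for all $\lambda$ when $\lambda_\Omega<1$ \cite[Remark 1.2]{U2}, and where the bifurcation occurs when $\lambda_\Omega=pq=1$ \cite[Remark 1.2]{U3}.

Our first result answers the first question.

\begin{theorem}\label{th1}
For $\lambda>0$, every positive solution of \eqref{p} belongs to $C^\infty(\Ob)$ and satisfies $0<u<1$ in $\Ob$.
\end{theorem}

The problem can therefore be linearized at every $(\lambda,u)\in\mathcal S$. We put
\begin{gather*}
\mathcal L\varphi=-\Delta\varphi-\varphi+pu^{p-1}\varphi,\qquad \mathcal B\varphi=\dn\varphi+\lambda qu^{q-1}\varphi,\\
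Q(\varphi)=\int_\Omega\bigl(|\nabla\varphi|^2-\varphi^2+pu^{p-1}\varphi^2\bigr)+\lambda q\int_{\dO}u^{q-1}\varphi^2 .
\end{gather*}
The solution is \emph{asymptotically stable} if $Q>0$ on $H^1(\Omega)\setminus\{0\}$, and \emph{weakly stable} if $Q\geq0$. Define $\lambda^*=\sup\{\lambda:(\lambda,u)\in\mathcal S\}$ and
\begin{align}\label{lc}
\lambda_c=\begin{cases}
0 & \text{if $\lambda_\Omega>1$, or if $\lambda_\Omega=1$ and $pq<1$},\\[2pt]
\left(\int_{\dO}|\dn\phi|^{p+1}\Big/\int_\Omega\phi^{p+1}\right)^{1/p} & \text{if $\lambda_\Omega=pq=1$},\\[4pt]
\infty & \text{if $\lambda_\Omega<1$, or if $\lambda_\Omega=1$ and $pq>1$}.
\end{cases}
\end{align}
The second result extends multiplicity to the whole parameter range.

\begin{theorem}\label{th2}
We have $\lambda^*>0$ and $\lambda^*\geq\lambda_c$, and $\lambda^*$ is finite if and only if $\lambda_c$ is finite. Moreover:
\begin{enumerate}
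\item[(i)] For $0<\lambda<\lambda^*$ there is a maximal positive solution $U_\lambda$, and it decreases strictly in $\lambda$.
\item[(ii)] For every $\lambda\in(\lambda_c,\lambda^*)$ there is a second positive solution $V_\lambda<U_\lambda$.
\item[(iii)] If $\lambda_c<\lambda^*$, there is a positive solution for $\lambda=\lambda^*$.
\item[(iv)] A point $(\lambda,0)$ lies in the closure of $\mathcal S$ in $\R\times C(\Ob)$ if and only if $\lambda=\lambda_c$.
\end{enumerate}
In particular, if $\lambda_\Omega>1$, then \eqref{p} has at least two positive solutions for $0<\lambda<\lambda^*$, at least one for $\lambda=\lambda^*$, and none for $\lambda>\lambda^*$.
\end{theorem}

Assertion (iv) answers the third question. It is then natural to ask whether the count is exact:
\begin{align}\label{E}
\text{\emph{there are exactly two positive solutions for $0<\lambda<\lambda^*$, and exactly one for $\lambda=\lambda^*$.}}\tag{E}
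\end{align}
The third result concerns intervals.

\begin{theorem}\label{th3}
Let $N=1$.
\begin{enumerate}
\item[(i)] If $\lambda_\Omega>1$, or if $\lambda_\Omega=1$ and $pq<1$, then \eqref{E} holds.
\item[(ii)] If $\lambda_\Omega\leq1$ and $pq\geq1$, there is exactly one positive solution for $0<\lambda<\lambda_c$, and none for $\lambda\geq\lambda_c$.
\item[(iii)] If $pq<1$ and $\lambda_\Omega<1$ is sufficiently close to $1$, there are at least three positive solutions for all $\lambda$ in some interval.
\end{enumerate}
\end{theorem}

Thus uniqueness holds for all $\lambda$ in all intervals with $\lambda_\Omega<1$ if and only if $pq\geq1$. The fourth result gives exactness in any dimension.

\begin{theorem}\label{th4}
{\rm(i)} Let $\lambda_\Omega>1$, and assume one of the following:
\begin{enumerate}
\item[(a)] $q\geq q_0$, where $q_0<1$ depends only on $\Omega$ and $p$;
\item[(b)] $\Omega=\eps D$ for a smooth bounded domain $D$ and $\eps\leq\eps_0$, where $\eps_0>0$ depends only on $D$ and $p$.
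\end{enumerate}
Then $\mathcal S$ is a smooth curve from $(0,0)$ to $(0,1)$ with exactly one turning point, and \eqref{E} holds.

{\rm(ii)} Let $\lambda_\Omega\leq1$. There is $c_\Omega\in(0,1)$, depending only on $\Omega$, such that if $1-q\leq c_\Omega(1-1/p)$, then for every $\lambda>0$ the positive solution is unique and asymptotically stable.
\end{theorem}

The fifth result shows that, without a further hypothesis, both \eqref{E} and uniqueness are false for $N\geq2$. When $\lambda_\Omega>1$, we denote by $\psi$ the solution of
\begin{align}\label{psi}
-\Delta\psi=\psi\ \text{ in }\Omega,\qquad\psi=1\ \text{ on }\dO .
\end{align}
It satisfies $\psi\geq1$ by the maximum principle.

\begin{theorem}\label{th5}
Let $N\geq2$.
\begin{enumerate}
\item[(i)] Given $0<q<1<p$, $\ell>0$ and $n\in\mathbb N$, there is a smooth bounded domain with $\lambda_\Omega=\ell$ in which \eqref{p} has at least $2^n-1$ weakly stable positive solutions for all $\lambda$ in some interval.
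\item[(ii)] Let $\Omega=\{|x|<R\}$ with $\lambda_\Omega>1$, and put $\beta_R=-\dn\psi>0$. If
\begin{align}\label{ballcond}
q\beta_R+\frac1{\beta_R}<\frac{N-1}{R},
\end{align}
then for every $p>1$ there are arbitrarily small $\lambda>0$ for which \eqref{p} has a nonradial positive solution, and hence a continuum of positive solutions.
\end{enumerate}
\end{theorem}

\begin{rem}
(i) We have $\beta_R\to\infty$ as $\lambda_\Omega\downarrow1$. Hence \eqref{ballcond} holds if $\lambda_\Omega$ is close to $1$ and $q$ is then taken small.

(ii) Theorem \ref{th1} removes the positivity proviso from the instability statement \cite[Theorem 1.4(ii)]{U1}.

(iii) We do not determine the exact number of solutions when $N=1$, $\lambda_\Omega<1$ and $pq<1$. Theorem \ref{th2} also leaves existence at $\lambda=\lambda^*$ undecided when $N\geq2$ and $\lambda^*=\lambda_c<\infty$.
\end{rem}

In ecological terms, a persistent stock is never absent from any part of the shore. In a lake with $\lambda_\Omega>1$, a smaller equilibrium accompanies the maximal one all the way to the collapse at $\lambda^*$. In a lake made of basins joined by narrow channels, each basin can be well stocked or depleted independently of the others.

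\begin{description}
\item[Notation] $|\cdot|$ stands for volume or surface measure, and $\|\cdot\|_\infty$ for the supremum norm. Strict inequalities between continuous functions are meant at every point of $\Ob$. As in \cite{U1}, we set $E(u)=\int_\Omega(|\nabla u|^2-u^2)$, $A(u)=\int_\Omega|u|^{p+1}$, $B(u)=\int_{\dO}|u|^{q+1}$ and
\[
J_\lambda(u)=\tfrac12E(u)+\tfrac1{p+1}A(u)+\tfrac\lambda{q+1}B(u).
\]
\end{description}

The paper is arranged as follows. Section \ref{s2} proves Theorem \ref{th1} and some bounds that are uniform in $\lambda$, $p$ and $q$.

Section \ref{s3} proves Theorem \ref{th2} by combining barriers near zero with Amann's three solutions argument \cite{Am}.

Section \ref{s4} proves Theorem \ref{th3}. The main point is that $\log\lambda$ is a concave function of $\log\|u\|_\infty$ when $\lambda_\Omega\geq1$.

Section \ref{s5} proves Theorem \ref{th4}, using $B(u)$ as a global parameter on $\mathcal S$, and Section \ref{s6} proves Theorem \ref{th5}.

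\section{Positivity on the boundary via elliptic regularity}\label{s2}

We use two standard linear estimates (see \cite{AmN,Li}). Let $\theta\in(0,1)$, let $v\in H^1(\Omega)$ solve $-\Delta v=h$, $\dn v=g$ weakly, and let $\bar v$ be its mean value. Whenever the right-hand sides are finite,
\begin{align}
\|v-\bar v\|_{C^\theta(\Ob)}&\leq C\bigl(\|h\|_\infty+\|g\|_\infty\bigr),\label{L1}\\
\|v-\bar v\|_{C^{1+\theta}(\Ob)}&\leq C\bigl(\|h\|_\infty+\|g\|_{C^\theta(\dO)}\bigr),\label{L2}
\end{align}
with $C=C(\Omega,\theta)$.

\begin{proof}[Proof of Theorem \ref{th1}]
Let $u$ be a positive solution for some $\lambda\geq0$. With $\varphi=\min\{(u-1)^+,1\}$, the three terms $\int_\Omega\nabla u\nabla\varphi$, $\int_\Omega(u^p-u)\varphi$ and $\lambda\int_{\dO}u^q\varphi$ in \eqref{def} are nonnegative. They all vanish, so $u\leq1$. By \eqref{L1}, $u\in C^\theta(\Ob)$, and hence $u^q\in C^{\theta q}(\Ob)$. By \eqref{L2}, $u\in C^1(\Ob)$, and the boundary condition holds pointwise.

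Now $u\in C^2(\Omega)$ is superharmonic, nonnegative and nontrivial, so it is positive in $\Omega$. If $u(x_0)=0$ for some $x_0\in\dO$, Hopf's lemma gives $\dn u(x_0)<0$. The boundary condition gives $\dn u(x_0)=0$, a contradiction. Thus $u>0$, and Schauder's estimates yield $u\in C^\infty(\Ob)$.

If $\lambda>0$, then $(-\Delta+p)(1-u)\geq0$ and $\dn(1-u)>0$, so $u<1$.
\end{proof}

For $\lambda=0$, the choice $\varphi=1$ in \eqref{def} shows that $u=1$ is the only positive solution. The same bootstrap gives compactness.

\begin{lem}\label{compact}
If $(\lambda_n,u_n)\in\mathcal S$ and $\lambda_n\to\lambda<\infty$, then a subsequence of $u_n$ converges in $C^1(\Ob)$ to a nonnegative solution $u$ for $\lambda$. If $u\not\equiv0$, the convergence holds in $C^{2+\theta}(\Ob)$.
\end{lem}

Next we derive bounds that do not deteriorate as the parameters vary.

\begin{lem}\label{apriori}
There is $C_0$, depending only on $\Omega$, such that every $(\lambda,u)\in\mathcal S$ satisfies the following, where $M=\max u$ and $m=\min u$:
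\begin{enumerate}
\item[(i)] $\lambda u^q\leq C_0M$ on $\dO$;
\item[(ii)] $\|u\|_{C^{1/2}(\Ob)}\leq C_0M$;
\item[(iii)] $u\geq C_0^{-1}M\phi$, and even $u\geq m+C_0^{-1}M\phi$ if $m\leq M/4$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $-\Delta h_0=1$ in $\Omega$ and $h_0=0$ on $\dO$. Let $x_0$ be a maximum point of $u|_{\dO}$. Since $0\leq-\Delta u\leq M$, we have $u\leq u(x_0)+Mh_0$, with equality at $x_0$. Hence
\[
\lambda u(x_0)^q=-\dn u(x_0)\leq M|\dn h_0(x_0)|.
\]
This is (i), and (ii) follows from \eqref{L1}.

By (ii), there is $r=r(\Omega)>0$ such that $u\geq M/2$ within distance $r$ of a maximum point. Cover $\Ob$ by finitely many balls of radius $r/2$ centered in $\Ob$, and choose in each of them a closed ball $K_i\subset\Omega$. Then $u\geq M/2$ on some $K_i$. Let $h_i$ be equal to $1$ on $K_i$, equal to $0$ on $\dO$, and harmonic in between. By Hopf's lemma, $h_i\geq c\phi$ with $c=c(\Omega)>0$. If $m\leq M/4$, the maximum principle gives $u-m\geq Mh_i/4$. If $m>M/4$, then $u\geq M\phi/4$.
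\end{proof}

\section{Global multiplicity via sub and supersolutions}\label{s3}

\subsection{A monotone operator}

Set $k=p2^p$ and $G(t)=(k+1)t-t^p$, so that $G$ increases on $[0,2]$. For a measurable $u$ with $0\leq u\leq2$, let $Tu=T_\lambda u$ be the minimizer in $H^1(\Omega)$ of the strictly convex functional
\[
v\longmapsto\Phi(v)-\int_\Omega G(u)v,\qquad\text{where }\ \Phi(v)=\frac12\int_\Omega(|\nabla v|^2+kv^2)+\frac\lambda{q+1}B(v).
\]
Thus $v=Tu$ is the unique solution of $(-\Delta+k)v=G(u)$, $\dn v+\lambda|v|^{q-1}v=0$.

Testing with $v^-$ and $(v-2)^+$ gives $0\leq v\leq2$. By \eqref{L1} and \eqref{L2}, $v$ is bounded in $C^{1+\theta q}(\Ob)$, independently of $u$. Therefore $T$ is a continuous compact self-map of
\[
X=\{u\in C(\Ob):0\leq u\leq2\},
\]
and its fixed points are the nonnegative solutions of \eqref{p}.

A \emph{supersolution} is a function $w\in C^2(\Ob)$ with $0<w\leq2$, $-\Delta w\geq w-w^p$ in $\Omega$, and $\dn w+\lambda w^q\geq0$ on $\dO$. For a \emph{subsolution} the two differential inequalities are reversed. Either is \emph{strict} if it is not a solution.

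\begin{lem}\label{comp}
Let $0\leq u\leq2$.
\begin{enumerate}
\item[(i)] If $u\leq\tilde u\leq2$, then $Tu\equiv T\tilde u$ or $Tu<T\tilde u$.
\item[(ii)] If $w$ is a strict supersolution and $u\leq w$, then $Tu<w$. If $w$ is a strict subsolution and $u\geq w$, then $Tu>w$.
\end{enumerate}
\end{lem}

\begin{proof}
In each case we compare two nonnegative functions $v_1,v_2\in C^1(\Ob)$ with
\[
(-\Delta+k)(v_2-v_1)\geq0,\qquad\dn v_2+\lambda v_2^q\geq\dn v_1+\lambda v_1^q .
\]
Testing with $(v_1-v_2)^+$ gives $v_1\leq v_2$. At a boundary point where $v_1=v_2$, we have $\dn(v_2-v_1)\geq0$. The strong maximum principle and Hopf's lemma thus show that $v_1\equiv v_2$ or $v_1<v_2$. In (ii), the identity $Tu\equiv w$ would force equality in both inequalities for $w$, which is excluded.
\end{proof}

The next lemma is a version of Amann's three solutions theorem \cite[Section 14]{Am}.

\begin{lem}\label{three}
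Let $\overline w$ be a strict supersolution and $\underline w$ a strict subsolution with $\underline w\not\leq\overline w$. Then \eqref{p} has at least two positive solutions.
\end{lem}

\begin{proof}
The sets $O_1=\{u\in X:u<\overline w\}$ and $O_2=\{u\in X:u>\underline w\}$ are convex, disjoint and open in $X$. By Lemma \ref{comp}, they are nonempty and $T(\overline{O_i})\subset O_i$. The linear homotopy to a constant map with value in $O_i$ shows that the fixed point index of $T$ on $O_i$, relative to $X$, equals $1$. The index on $X$ is also $1$. So there is a fixed point in $O_2$ and another outside $O_1\cup O_2$. Neither is zero, because $0\in O_1$.
\end{proof}

\begin{lem}\label{mini}
Let $w$ be a strict supersolution. Then $J_\lambda$ attains its minimum on $\{u\in H^1(\Omega):0\leq u\leq w\}$. Every minimizer is a nonnegative solution, and it is weakly stable if it is nonzero.
\end{lem}

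\begin{proof}
A minimizer $u$ exists by the direct method. Let $\mathcal G(t)=\int_0^tG$, which is convex on $[0,2]$, and note that $J_\lambda=\Phi-\int_\Omega\mathcal G(\cdot)$. The function $v=Tu$ satisfies $0\leq v<w$ and
\[
J_\lambda(v)\leq\Phi(v)-\int_\Omega\bigl\{\mathcal G(u)+G(u)(v-u)\bigr\}\leq J_\lambda(u).
\]
The last inequality is strict unless $v=u$, so $u=Tu$. If $u\not\equiv0$, then $0<u<w$. Hence $Q\geq0$ on $C^1(\Ob)$, and by density on $H^1(\Omega)$.
\end{proof}

\subsection{Barriers near zero}

\begin{prop}\label{barrier}
Let $\lambda_0>0$ with $\lambda_0\neq\lambda_c$. There is a family $\{w_\eps\}_{0<\eps\leq\eps_1}$, continuous in $C(\Ob)$ and with $\|w_\eps\|_\infty\to0$ as $\eps\to0$, such that:
\begin{enumerate}
\item[(i)] if $\lambda_0>\lambda_c$, then $w_\eps$ is a strict supersolution for all $\lambda\geq\lambda_0$;
\item[(ii)] if $\lambda_0<\lambda_c$, then $w_\eps$ is a strict subsolution for all $\lambda\in[0,\lambda_0]$.
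\end{enumerate}
\end{prop}

\begin{proof}
If $\lambda_\Omega>1$, take $w_\eps=\eps\psi$, with $\psi$ as in \eqref{psi}. Then $-\Delta w_\eps>w_\eps-w_\eps^p$, and $\dn w_\eps+\lambda w_\eps^q\geq\eps\dn\psi+\lambda_0\eps^q>0$ for small $\eps$.

If $\lambda_\Omega<1$, take $w_\eps=\eps(\phi+\eps^{1/q})$, as in \cite[Section 2]{U1}. For small $\eps$ we have $-\Delta w_\eps\leq\lambda_\Omega w_\eps<w_\eps-w_\eps^p$ and $\dn w_\eps+\lambda w_\eps^q\leq\eps\dn\phi+\lambda_0\eps^{1+q}<0$.

Let $\lambda_\Omega=1$. For $\delta\geq0$, put $c_\delta=\int_\Omega(\phi^p+\delta)\phi\big/\int_{\dO}|\dn\phi|^{p+1}$. This is the value for which the Fredholm alternative gives a solution $\eta\in C^2(\Ob)$ of
\[
-\Delta\eta-\eta=-(\phi^p+\delta)\ \text{ in }\Omega,\qquad\eta=c_\delta|\dn\phi|^p\ \text{ on }\dO .
\]
After adding a multiple of $\phi$, we may assume that $\eta>0$. For $w_\eps=\eps\phi+\eps^p\eta$, we find
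\begin{align*}
-\Delta w_\eps-w_\eps+w_\eps^p&=\eps^p\bigl\{(\phi+\eps^{p-1}\eta)^p-\phi^p-\delta\bigr\},\\
\dn w_\eps+\lambda w_\eps^q&=\eps|\dn\phi|\bigl\{\lambda c_\delta^q(\eps|\dn\phi|)^{pq-1}-1+O(\eps^{p-1})\bigr\}.
\end{align*}
Note that $c_0^q=1/\lambda_c$ when $pq=1$. In case (i), take $\delta=0$; both expressions are then positive for small $\eps$. In case (ii), take $\delta>0$, and if $pq=1$ take it so small that $\lambda_0c_\delta^q<1$; both expressions are then negative for small $\eps$.
\end{proof}

\begin{cor}\label{sweep}
For $\lambda$ in the range given in (i) or (ii) of Proposition \ref{barrier}, every positive solution satisfies $\|u\|_\infty\geq\min w_{\eps_1}>0$.
\end{cor}

\begin{proof}
We use the classical sweeping argument. In case (i), the set $\{\eps\in(0,\eps_1]:u\leq w_\eps\}$ is closed, and it is open by Lemma \ref{comp}(ii). It does not contain small $\eps$, so it is empty. In case (ii), the set $\{\eps\in(0,\eps_1]:u\geq w_\eps\}$ is likewise open and closed. It contains all small $\eps$ because $u>0$, so it contains $\eps_1$.
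\end{proof}

\subsection{Solutions with a prescribed boundary integral}

\begin{prop}\label{constr}
For each $t\in(0,|\dO|)$, there is $(\lambda,u)\in\mathcal S$ with $\lambda>0$ and $B(u)=t$, such that $Q(\varphi)\geq0$ for all $\varphi\in C^1(\Ob)$ with $\int_{\dO}u^q\varphi=0$.
\end{prop}

\begin{proof}
We minimize $J_0$ over $\{v\in H^1(\Omega)\cap L^\infty(\Omega):B(v)\leq t\}$. Replacing $v$ by $\min\{|v|,1\}$ increases neither $J_0$ nor $B$. So the direct method gives a minimizer $u$ with $0\leq u\leq1$. Small constants show that $J_0(u)<0$, so $u\not\equiv0$, and $u\not\equiv1$ because $B(1)>t$. Thus $u$ does not solve \eqref{p} with $\lambda=0$, which forces $B(u)=t$.

The Lagrange multiplier rule gives \eqref{def} with some $\lambda\neq0$. Since $J_0(su)\geq J_0(u)$ for $0<s<1$, we have $\lambda t=-J_0'(u)u\geq0$. Hence $\lambda>0$, and $u>0$ by Theorem \ref{th1}. The functionals are then smooth near $u$ in $C^1(\Ob)$, and the assertion on $Q$ is the second order condition for a minimum of $J_\lambda$ on $\{B=t\}$.
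\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Proposition \ref{constr} gives $\lambda^*>0$. The iterates $T_\lambda^n2$ decrease to a nonnegative solution $U_\lambda$. By Lemma \ref{comp}, it lies above every solution and every subsolution. Proposition \ref{barrier}(ii) therefore gives $\lambda^*\geq\lambda_c$. A positive solution for $\lambda'$ is a strict subsolution for each $\lambda<\lambda'$. Together with Lemma \ref{comp}(ii), this proves (i).

Suppose that $\lambda_c<\infty$, so that $\lambda_\Omega\geq1$, and that $(\lambda_n,u_n)\in\mathcal S$ with $\lambda_n\to\infty$. We have $E(u_n)+A(u_n)+\lambda_nB(u_n)=0$ and $u_n\leq1$. By this and Lemma \ref{apriori}(ii), a subsequence converges uniformly, and weakly in $H^1(\Omega)$, to some $u\in H^1_0(\Omega)$ with $E(u)+A(u)\leq0$. Since $E\geq0$ on $H^1_0(\Omega)$, we get $u=0$, contrary to Corollary \ref{sweep}. Hence $\lambda^*<\infty$.

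For (ii), choose $\lambda'\in(\lambda,\lambda^*)$. Apply Lemma \ref{three} with $\underline w=U_{\lambda'}$ and with $\overline w$ a sufficiently small supersolution from Proposition \ref{barrier}(i). One of the two solutions differs from $U_\lambda$, and it lies strictly below $U_\lambda$ by Lemma \ref{comp}(i).

For (iii), let $\lambda\uparrow\lambda^*$ and use Lemma \ref{compact} and Corollary \ref{sweep}.

Corollary \ref{sweep} also gives the ``only if'' part of (iv). For the converse, let $\lambda_c<\infty$. We claim that
\begin{align}\label{limit}
(\lambda_n,u_n)\in\mathcal S,\quad B(u_n)\to0\quad\Longrightarrow\quad(\lambda_n,u_n)\to(\lambda_c,0)\ \text{ in }\R\times C(\Ob).
\end{align}
Indeed, $\lambda_n\leq\lambda^*<\infty$. Any limit given by Lemma \ref{compact} vanishes on $\dO$, so it is zero by Theorem \ref{th1}. Then $\lambda_n\to\lambda_c$ by the ``only if'' part. Such sequences exist by Proposition \ref{constr}.
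\end{proof}

\section{Exact multiplicity in intervals via logarithmic convexity}\label{s4}

Let $\Omega=(-R,R)$, so that $\lambda_\Omega=(\pi/2R)^2$, and let $u$ be a positive solution for $\lambda>0$. The quantity $u'^2+u^2-\frac2{p+1}u^{p+1}$ is constant. At an endpoint where $u=b$, it equals $\lambda^2b^{2q}+b^2-\frac2{p+1}b^{p+1}$, which increases strictly in $b\in(0,1)$. Hence $u(R)=u(-R)$ and $u'(R)=-u'(-R)$. By uniqueness for the initial value problem, $u$ is even.

Write $u=u(0)z$ and $e^\tau=u(0)^{p-1}$, with $\tau<0$. Then $z=z(x;\tau)$ solves
\begin{align}\label{ivp}
z''+z=e^\tau z^p,\qquad z(0)=1,\quad z'(0)=0 .
\end{align}
Let $\mathcal T$ be the open set of those $\tau<0$ for which $z>0$ on $[0,R]$. For such $\tau$, the function $z$ is strictly concave and decreasing on $[0,R]$, and it depends smoothly on $\tau$. The positive solutions for $\lambda$ correspond bijectively to the roots $\tau\in\mathcal T$ of $\Lambda(\tau)=\lambda$, where
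\begin{align}\label{Lam}
\Lambda(\tau)=\frac{e^{\kappa\tau}\sigma(\tau)}{z(R;\tau)^q},\qquad\sigma(\tau)=-z'(R;\tau)>0,\qquad\kappa=\frac{1-q}{p-1}.
\end{align}
As $\tau\to0$, we have $z\to1$ in $C^1$, and so $\Lambda(\tau)\to0$. A dot will denote $\partial/\partial\tau$.

A function is \emph{log-convex} if its logarithm is convex. We use the classical fact that log-convexity is preserved by products, positive powers, sums, integrals against positive measures, and pointwise limits. Kingman \cite{Ki} used this fact to study the spectral radius of positive matrices.

\begin{prop}\label{concave}
If $R\leq\pi/2$, then $\mathcal T=(-\infty,0)$, and $\log\Lambda$ is strictly concave.
\end{prop}

\begin{proof}
Problem \eqref{ivp} is equivalent to
\begin{align}\label{volt}
z(x)=\cos x+e^\tau\int_0^x\sin(x-y)\,z(y)^p\,dy .
\end{align}
On $[0,\pi/2]$, both $\cos x$ and the kernel are nonnegative. The Picard iterates starting from $\cos x$ therefore increase, and they stay below $1$. By induction, each iterate is nondecreasing and log-convex in $\tau$ for fixed $x$. So $z$ is positive on $[0,\pi/2]$, and $z(x;\cdot)$ is nondecreasing and log-convex.

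Differentiating \eqref{volt} in $x$ gives
\[
\sigma(\tau)=\sin R-I(\tau),\qquad I(\tau)=e^\tau\int_0^R\cos(R-y)\,z(y;\tau)^p\,dy .
\]
This kernel is also nonnegative. Hence $I$ is log-convex and $\dot I\geq I>0$, so that $\ddot I\geq\dot I^2/I>0$. Thus $\sigma$ is strictly concave, and so is $\log\sigma$. The conclusion follows from
\[
\log\Lambda=\kappa\tau+\log\sigma-q\log z(R;\tau).\qedhere
\]
\end{proof}

\begin{prop}\label{mono}
If $R\geq\pi/2$, then $\mathcal T=(\tau_R,0)$ for some $\tau_R\geq-\infty$, and
\[
\frac{d}{d\tau}\log\Lambda<\frac{1-pq}{p-1}\quad\text{in }\mathcal T .
\]
\end{prop}

\begin{proof}
For $\tau\in\mathcal T$, the function $\zeta=\dot z/z$ satisfies
\[
(z^2\zeta')'=e^\tau z^{p+1}\{1+(p-1)\zeta\},\qquad\zeta(0)=\zeta'(0)=0 .
\]
Hence $\zeta$ is positive and increasing on $(0,R]$. In particular, $z$ increases with $\tau$, so $\mathcal T$ is an interval $(\tau_R,0)$.

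By \eqref{volt}, $z(\pi/2)=e^\tau\int_0^{\pi/2}\cos y\;z(y)^p\,dy$. Differentiating in $\tau$ gives $\zeta(\pi/2)>1$, and therefore $\zeta(R)>1$. With $z$ evaluated at $R$, the first integral reads
\begin{align}\label{first}
\sigma^2=1-z^2-\frac{2e^\tau}{p+1}(1-z^{p+1}).
\end{align}
It follows that
\[
\sigma\dot\sigma=-(z-e^\tau z^p)\dot z-\frac{e^\tau}{p+1}(1-z^{p+1})<0 .
\]
By \eqref{Lam}, the derivative of $\log\Lambda$ is $\kappa+\dot\sigma/\sigma-q\zeta(R)<\kappa-q=\frac{1-pq}{p-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
As $\tau\to-\infty$, we have $z\to\cos x$ in $C^1$. So $\Lambda\to0$ if $R<\pi/2$. If $R=\pi/2$, then \eqref{volt} gives
\begin{align}\label{asy}
\Lambda(\tau)\sim\Bigl(\int_0^{\pi/2}\cos^{p+1}y\,dy\Bigr)^{-q}\exp\Bigl(\frac{1-pq}{p-1}\,\tau\Bigr).
\end{align}

(i) The function $\log\Lambda$ is strictly concave and tends to $-\infty$ at both ends of $\mathcal T$. This gives \eqref{E}.

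(ii) By Proposition \ref{mono}, $\Lambda$ is strictly decreasing, so there is at most one positive solution. Existence for $\lambda<\lambda_c$ is part of Theorem \ref{th2}. If $\lambda_c<\infty$, then $R=\pi/2$ and $pq=1$, and \eqref{asy} shows that $\Lambda\to\lambda_c$ as $\tau\to-\infty$. Thus $\Lambda<\lambda_c$ in $\mathcal T$.

(iii) For $R=\pi/2$, \eqref{asy} provides $\tau_1<\tau_2<0$ with $\Lambda(\tau_1)<\Lambda(\tau_2)$. By continuity, $\tau_1,\tau_2\in\mathcal T$ and this inequality persists for $R$ slightly larger than $\pi/2$. For such $R$, we have $\tau_R>-\infty$, because $\cos x$ changes sign in $(0,R)$. As $\tau\downarrow\tau_R$, we have $z(R;\tau)\to0$, since $\tau_R\notin\mathcal T$. By \eqref{first}, $\sigma^2\to1-2e^{\tau_R}/(p+1)>0$, so $\Lambda\to\infty$. Hence $\Lambda$ takes every value in $(\Lambda(\tau_1),\Lambda(\tau_2))$ in each of the intervals $(\tau_R,\tau_1)$, $(\tau_1,\tau_2)$ and $(\tau_2,0)$.
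\end{proof}

\section{Exact multiplicity in any dimension via the implicit function theorem}\label{s5}

For $(\lambda,u)\in\mathcal S$ and $0<h\in C^2(\Ob)$, integration by parts gives Picone's identity
\begin{align}\label{picone}
Q(h\zeta)=\int_\Omega h^2|\nabla\zeta|^2+\int_\Omega h(\mathcal Lh)\zeta^2+\int_{\dO}h(\mathcal Bh)\zeta^2,\qquad\zeta\in H^1(\Omega).
\end{align}
We also record that
\begin{align}\label{Lu}
\mathcal Lu=(p-1)u^p,\qquad\mathcal Bu=-(1-q)\lambda u^q .
\end{align}
The operator $(\mathcal L,\mathcal B):C^{2+\theta}(\Ob)\to C^\theta(\Ob)\times C^{1+\theta}(\dO)$ is Fredholm of index zero. Let $c_1=\min_{\dO}|\dn\phi|>0$.

\subsection{The case $\lambda_\Omega\leq1$}

\begin{proof}[Proof of Theorem \ref{th4}(ii)]
Put $c_\Omega=\frac12\min\{1,c_1/C_0^2\}$, with $C_0$ from Lemma \ref{apriori}. The hypothesis implies $pq>1$, so $\lambda_c=\infty$. Given $(\lambda,u)\in\mathcal S$ with $M=\max u$, set
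\[
h=u-s\phi,\qquad s=\Bigl(1-\frac1p\Bigr)\frac M{C_0}.
\]
By Lemma \ref{apriori}(iii), $s\phi\leq(1-1/p)u$, so $h>0$. Using \eqref{Lu}, $\lambda_\Omega\leq1$ and Lemma \ref{apriori}(i), we obtain
\begin{align*}
\mathcal Lh&\geq u^{p-1}\{(p-1)u-ps\phi\}\geq0,\\
\mathcal Bh&=s|\dn\phi|-(1-q)\lambda u^q\geq M\Bigl\{\Bigl(1-\frac1p\Bigr)\frac{c_1}{C_0}-(1-q)C_0\Bigr\}>0 .
\end{align*}
By \eqref{picone}, $u$ is asymptotically stable. In particular, $(\mathcal L,\mathcal B)$ is invertible.

By Lemma \ref{compact} and Corollary \ref{sweep}, the part of $\mathcal S$ over any bounded closed range of $\lambda$ is compact in $\R\times C^{2+\theta}(\Ob)$. The implicit function theorem then shows that the number of positive solutions is finite and locally constant in $\lambda\in[0,\infty)$. This number is $1$ for $\lambda=0$.
\end{proof}

\subsection{The case $\lambda_\Omega>1$}

\begin{lem}\label{flat}
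Assume (a) or (b) of Theorem \ref{th4}, with $1-q_0$ or $\eps_0$ sufficiently small. Then every $(\lambda,u)\in\mathcal S$ has the following properties.
\begin{enumerate}
\item[(i)] If $Q(w)\leq0$ and $\int_{\dO}u^qw=0$, then $w=0$.
\item[(ii)] If $w\not\equiv0$, $\mathcal Lw=0$ and $\mathcal Bw=0$, then $\zeta=w/u$ has no zero in $\Ob$, and $\max\zeta^2<p\min\zeta^2$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (a), put $D=\Omega$ and $\eps=1$, and assume $q\geq1/2$. In both cases let $M=\max u$, $v(x)=u(\eps x)/M$ for $x\in\overline D$, and $\beta=-\dn v/v$ on $\partial D$. We claim that
\begin{align}\label{vb}
c\leq v\leq1,\qquad\|v\|_{C^{1/2}(\overline D)}\leq C,\qquad0\leq\beta\leq C\eps^2,
\end{align}
with $c,C>0$ depending only on $D$.

In case (b), we have $0\leq-\Delta v\leq\eps^2$. The proof of Lemma \ref{apriori}(i) gives $0\leq-\dn v\leq C\eps^2$. Then \eqref{L1} gives $\|v-1\|_{C^{1/2}}\leq C\eps^2$, and \eqref{vb} follows for small $\eps$.

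In case (a), Green's formula for $u$ and $\psi$ gives
\begin{align}\label{green}
\int_{\dO}(\lambda u^q+u\,\dn\psi)=-\int_\Omega u^p\psi<0 .
\end{align}
Since $u\leq M^{1-q}u^q$, we deduce that $\lambda M^{q-1}\leq C$. The minimum $m$ of $u$ is attained at a point of $\dO$. If $m\leq M/4$, Lemma \ref{apriori}(iii) shows that $\lambda m^q=-\dn u\geq c_1M/C_0$ at this point. So $(m/M)^q$ is bounded below by a positive constant, and so is $m/M$, because $q\geq1/2$. Now \eqref{vb} follows from $\beta=\lambda M^{q-1}v^{q-1}$ and Lemma \ref{apriori}(ii).

Put $\delta=(1-q)\eps^2$, which is as small as we wish, and regard $\zeta=w/u$ as a function on $D$. If $Q(w)\leq0$, then \eqref{picone} with $h=u$, together with \eqref{Lu} and \eqref{vb}, gives
\begin{align}\label{grad}
\int_D|\nabla\zeta|^2\leq C\delta\int_{\partial D}\zeta^2 .
\end{align}

In (i), we also have $\int_{\partial D}v^{q+1}\zeta=0$, with a weight between $c^2$ and $1$. The Poincar\'e and trace inequalities then give $\int_{\partial D}\zeta^2\leq C\int_D|\nabla\zeta|^2$. Hence $\zeta=0$ for small $\delta$.

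In (ii), normalize $\|\zeta\|_\infty=1$. We have $|\Delta(v\zeta)|\leq p$ and $|\dn(v\zeta)|\leq C$. By \eqref{L1} and \eqref{vb}, $\zeta$ is bounded in $C^{1/2}(\overline D)$ by a constant depending only on $D$ and $p$. Since $Q(w)=0$, \eqref{grad} holds. By the Arzel\`a--Ascoli theorem, the oscillation of $\zeta$ tends to zero as $\delta\to0$, uniformly over all such $(\lambda,u,w)$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}(i)]
On $\R\times\{u\in C^{2+\theta}(\Ob):u>0\}$, consider the smooth map
\[
F(\lambda,u)=\bigl(-\Delta u-u+u^p,\ \dn u+\lambda u^q,\ B(u)\bigr).
\]
At a point of $\mathcal S$, its derivative is Fredholm of index zero. An element $(\mu,w)$ of the kernel satisfies $\mathcal Lw=0$, $\mathcal Bw=-\mu u^q$ and $\int_{\dO}u^qw=0$. So $Q(w)=0$, and Lemma \ref{flat}(i) gives $w=0$ and $\mu=0$. Hence $F$ is a local diffeomorphism there.

Let $t\in(0,|\dO|]$. Every root of $F=(0,0,t)$ has $\lambda\geq0$. Indeed, if $\lambda<0$, then $\dn u>0$, so the minimum of $u$ is attained only in $\Omega$. The equation shows that it is at least $1$, and so $B(u)>|\dO|$.

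By Lemma \ref{compact} and $\lambda^*<\infty$, the roots form a compact set when $t$ ranges over a compact subset of $(0,|\dO|]$. Their number is thus finite and locally constant in $t$. For $t=|\dO|$, the only root is $(0,1)$. Therefore $\mathcal S$ is a smooth curve $(\lambda(t),u(t))$, $0<t\leq|\dO|$. We have $\lambda(t)>0$ for $t<|\dO|$, and the curve tends to $(0,0)$ as $t\to0$ by \eqref{limit}.

It remains to find the direction of turning, for which we use the usual second derivative computation (cf.\ \cite{CR}). Let $t<|\dO|$ and $\lambda'(t)=0$. Then $w=u'(t)$ satisfies $\mathcal Lw=0$, $\mathcal Bw=0$ and $(q+1)\int_{\dO}u^qw=1$. By Lemma \ref{flat}(ii), $\zeta=w/u>0$. Green's formula for $u$ and $w$, with \eqref{Lu}, gives
\[
a:=(p-1)\int_\Omega u^{p+1}\zeta=(1-q)\lambda\int_{\dO}u^{q+1}\zeta>0 .
\]
Differentiating \eqref{p} twice in $t$, we get
\[
\mathcal Lu''=-p(p-1)u^{p-2}w^2,\qquad\mathcal Bu''=q(1-q)\lambda u^{q-2}w^2-\lambda''u^q .
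\]
Green's formula for $u''$ and $w$ now yields
\[
\frac{\lambda''(t)}{q+1}=q(1-q)\lambda\int_{\dO}u^{q+1}\zeta^3-p(p-1)\int_\Omega u^{p+1}\zeta^3\leq a\bigl(q\max\zeta^2-p\min\zeta^2\bigr)<0 .
\]
Every critical point of $\lambda(\cdot)$ in $(0,|\dO|)$ is thus a strict local maximum. So there is exactly one, and \eqref{E} follows.
\end{proof}

\section{Existence of many positive solutions via minimization}\label{s6}

\subsection{Chains of basins}

The use of narrow channels to create stable states goes back to Matano \cite{Ma}; see \cite{CS} for nonlinear boundary conditions. Here the absorption on the channel walls gives explicit supersolutions.

\begin{proof}[Proof of Theorem \ref{th5}(i)]
\emph{Step 1: the domain.} Write $x=(s,y)\in\R\times\R^{N-1}$. Choose $a\in(0,1/2]$ and $L>0$ with $\pi^2/L^2<\ell<\pi^2/(4a)^2$. Fix smooth functions of $s$ as follows:
\begin{itemize}
\item $\rho_0\not\equiv0$ is supported in $(-1,1)$, and $0\leq\rho_0\leq a$;
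\item $g=1$ on $[-L,8n+2]$, $0<g\leq1$ on $(-L-1,8n+3)$, and $g$ has simple zeros at $-L-1$ and $8n+3$;
\item $\omega>0$ on $(-L,0)$, and $\omega=0$ elsewhere.
\end{itemize}
For $\delta\in(0,a]$ and $b\geq0$, put $\rho(s)=\delta+\sum_{j=1}^n\rho_0(s-8j)$ and
\[
\Omega=\bigl\{(s,y):-L-1<s<8n+3,\ |y|^2<(1+b\,\omega(s))\,g(s)\,\rho(s)^2\bigr\}.
\]
This is a smooth bounded domain, and $\lambda_\Omega$ is continuous in $b$. For $b=0$, it lies in the slab $|y_1|<2a$, so $\lambda_\Omega>\ell$. As $b\to\infty$, it exhausts the slab $-L<s<0$, so eventually $\lambda_\Omega<\ell$. For each $\delta$, we choose $b$ with $\lambda_\Omega=\ell$. None of the estimates below depends on $b$.

\emph{Step 2: test functions.} For $1\leq j\leq n$, let $\Omega_j=\Omega\cap\{|s-8j|<2\}$ and $v_j=v_0(s-8j)$. Here $v_0\in C_c^\infty((-2,2))$, $0\leq v_0\leq1$, and $v_0=1$ on $[-1,1]$. The volume of $\Omega_j$ and the area of its lateral boundary are bounded independently of $\delta$. The volume of $\Omega\cap\{|s-8j|<1\}$ is bounded below independently of $\delta$, and $\nabla v_j$ is supported where $\rho=\delta$. Since $\frac{t^{p+1}}{p+1}-\frac{t^2}2<0$ for $0<t\leq1$, we obtain
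\[
J_\lambda(v_j)\leq-2c_0+C\lambda+C\delta^{N-1},
\]
with $c_0,C>0$ independent of $\delta$ and $\lambda$. Fix $\lambda_1>0$ with $4C\lambda_1\leq c_0$, and let $\lambda\in[\lambda_1,2\lambda_1]$. Then fix $\eps\in(0,1)$, independent of $\delta$, such that
\begin{align}\label{epsch}
\lambda_1(\eps/2)^q>\eps,\qquad\tfrac12\eps^2|\Omega_j|<c_0 .
\end{align}
For small $\delta$, we have $J_\lambda(v_j)\leq-c_0$.

\emph{Step 3: supersolutions.} Let $I_j=[8j-5,8j-3]$. Take a smooth $\chi(s)\in[0,1]$ that equals $1$ on $\bigcup_jI_j$ and vanishes outside $\bigcup_j(8j-6,8j-2)$. For each nonempty $S\subset\{1,\dots,n\}$, take a smooth $\xi_S(s)\in[0,1]$ that equals $1$ for $s\leq3$. On $[8j-3,8j+3]$, let it equal $1$ if $j\in S$ and $0$ otherwise. Set
\[
\Theta=2\xi_S+(1-\xi_S)\,\eps\cos y_1,\qquad w_S=\Theta-K\chi|y|^2 .
\]
Since $|y|\leq1$ in $\Omega\cap\{s>0\}$, we have $\eps/2\leq\Theta\leq2$ in $\Ob$.

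Write $P(w)=-\Delta w-w+w^p$. For $s\notin\bigcup_jI_j$, the function $\Theta$ is locally equal to $2$ or to $\eps\cos y_1$. There we have
\[
P(\Theta)\geq d:=\min\{2^p-2,(\eps/2)^p\}>0,
\]
and \eqref{epsch} gives $\dn\Theta+\lambda\Theta^q>0$, whatever the direction of $\nu$. Choose $K$, independent of $\delta$ and $S$, with $2(N-1)K\geq d+\sup_{|y|\leq1}|P(\Theta)|$.

Over the support of $\chi$, the domain is the cylinder $|y|<\delta$, and $\nu=(0,y/\delta)$. There,
\begin{align*}
P(w_S)&=P(\Theta)+2(N-1)K\chi+O(\delta^2)\geq d+O(\delta^2),\\
\dn w_S+\lambda w_S^q&\geq\lambda_1(\eps/4)^q+O(\delta).
\end{align*}
Elsewhere $w_S=\Theta$. So each $w_S$ is a strict supersolution for small $\delta$, and we now fix such a $\delta$. On $\Omega_j$, we have $w_S=2$ if $j\in S$, and $w_S\leq\eps$ if $j\notin S$.

\emph{Step 4: distinct minimizers.} Let $u_S$ be given by Lemma \ref{mini} with $w=w_S$. Suppose that $j\in S$ and $u_S\leq\eps$ on $\Omega_j$. Then \eqref{epsch} gives $J_\lambda(\min\{u_S,v_j\})\geq-\frac12\eps^2|\Omega_j|>-c_0$, and hence
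\[
J_\lambda(\max\{u_S,v_j\})=J_\lambda(u_S)+J_\lambda(v_j)-J_\lambda(\min\{u_S,v_j\})<J_\lambda(u_S).
\]
This is impossible, because $\max\{u_S,v_j\}\leq w_S$. Therefore $\sup_{\Omega_j}u_S>\eps$ if and only if $j\in S$. The $2^n-1$ solutions $u_S$ are thus distinct, positive and weakly stable.
\end{proof}

\subsection{Symmetry breaking in balls}

We test the second variation with a first derivative, a device also used in \cite{Ma}.

\begin{proof}[Proof of Theorem \ref{th5}(ii)]
Let $(\lambda,u)$ be the solution given by Proposition \ref{constr} for $t$. By \eqref{limit}, it tends to $(0,0)$ as $t\to0$. Suppose that $u$ is radial. Then \eqref{green} gives $\lambda u^{q-1}<\beta_R$ on $\dO$.

The function $\psi$ is radial, and $\varphi=\partial\psi/\partial x_1=\psi'(r)x_1/r$ is odd in $x_1$. Hence $\int_{\dO}u^q\varphi=0$, and so $Q(\varphi)\geq0$. On the other hand, $-\Delta\varphi=\varphi$, and
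\[
\psi''(R)=-\frac{N-1}R\psi'(R)-1=\Bigl(\frac1{\beta_R}-\frac{N-1}R\Bigr)\psi'(R).
\]
Since $E(\varphi)=\int_{\dO}\varphi\,\dn\varphi$, we conclude that
\[
Q(\varphi)\leq\Bigl(q\beta_R+\frac1{\beta_R}-\frac{N-1}R\Bigr)\int_{\dO}\varphi^2+p\|u\|_\infty^{p-1}\int_\Omega\varphi^2 .
\]
By \eqref{ballcond}, the right-hand side is negative for small $t$. Hence $u$ is not radial for such $t$, and its rotations form a continuum of positive solutions.
\end{proof}

\end{document}
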